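\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A Lifting Theorem for Hypergeometric Identities]{A Lifting Theorem for Hypergeometric Identities\\ with Nonlinear Constraints}
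\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 33C20; Secondary 33C70, 39A06, 34M40}

\begin{abstract}
Some hypergeometric identities hold only when their parameters lie on a
nonlinear algebraic variety. It is proved that at fixed argument, every such
identity is obtained from a contiguous relation by making coefficients
vanish. The theorem covers series of all orders, Euler integrals of all
dimensions, and varieties of any dimension. In particular, every gamma
quotient evaluation of ${}_{r+1}F_r$ is the restriction of a linearly
constrained one, in which several contiguous series appear. A theorem of
Ax--Lindemann type follows, for hypergeometric functions regarded as
functions of their parameters. So does an extension of the Wimp--Zeilberger
nonexistence theorem to all orders, and to all varieties on which no integer
linear form is constant.
\end{abstract}

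\maketitle

\section{Introduction}

The classical summation formulas for ${}_{r+1}F_r$ constrain its parameters
linearly. A smaller collection of formulas constrain them by equations of
higher degree. Slater \cite[\S\,2.6.1]{Slater} summed ${}_{r+1}F_r(1)$ on a
variety defined by elementary symmetric polynomials. Maier~\cite{Maier}
traced her formula to a generalization of Euler's transformation, and derived
from it nonlinear evaluations of ${}_3F_2(1)$ and ${}_2F_1(-1)$. Other
examples are due to Vid\=unas~\cite{Vidunas} and to Candezano, Karp, and
Prilepkina~\cite{CKP}. Maier asked which algebraic varieties have the
\emph{gamma quotient summation property}, i.e., on which of them the series
sums to a quotient of gamma functions.

One source of such varieties is evident. If a linear combination of contiguous
series can be evaluated, one may require all but one of its coefficients to
vanish. The question is whether there is any other source. The usual
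recurrence methods cannot decide this, since an integer shift of the
parameters will in general move a nonlinear variety off itself. On the
variety, the series need not satisfy any difference equation.

It is shown here that \emph{there is no other source}. Any identity among
hypergeometric values and gamma functions that holds on an algebraic variety
lifts to a contiguous relation. The relation is valid on the whole affine
subspace cut out by the integer linear equations that the variety satisfies.
At every level~$r$, this reduces Maier's question to the corresponding question
about linearly constrained formulas. No assumption is made on the position
of the variety, and resonant parameters are allowed.

The closest earlier results are of two kinds. Wimp~\cite{Wimp} and
Zeilberger~\cite{Zeilberger} proved that the general ${}_3F_2(1)$ is not a
gamma quotient. On lines of rational direction, Ebisu~\cite{Ebisu} derived
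evaluations of ${}_2F_1$ systematically from contiguous relations, and
Iwasaki~\cite{Iwasaki} proved that large classes of evaluations must arise in
this way. In all these cases a difference equation is available. The
results of the second kind concern functional transcendence along arbitrary
varieties. Their model is Ax's theorem on the exponential
function~\cite{Ax}. For the gamma function, steps in this direction were
taken by Eterovi\'c, Padgett, and Zhao~\cite{EPZ}; see also Di Vizio and
Pellarin~\cite{DVP}. The lifting theorem resembles in form that of
Beukers~\cite{Beukers} for values of $E$-functions, but the methods are
unrelated.

The proof uses the twisted de Rham theory of Aomoto~\cite{AK} and of Loeser and
Sabbah~\cite{LS}, and the Borel-plane analysis of exponential integrals
developed by Pham~\cite{Pham}, Malgrange, and \'Ecalle. Integrals with
multivalued phase, such as occur here, have been studied by Kontsevich and
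Soibelman~\cite{KS}. The guiding idea, that the Stokes phenomenon controls
algebraic relations, comes from Ramis's density theorem
\cite[Chapter~8]{vdPS}. The Borel-plane estimates that are needed will be
proved directly, since the critical points may be degenerate, non-isolated,
or at infinity, and the critical values may be dense.

The results are stated in Section~\ref{sec:key}. Section~\ref{sec:periods}
contains the algebraic preparation and Section~\ref{sec:borel} the analysis.
The lifting theorem is proved in Section~\ref{sec:indep}, and is applied to
${}_{r+1}F_r$ in Section~\ref{sec:sums}.

\section{Key results}
\label{sec:key}

The parameter vector is written $s\in\C^n$. The \emph{shifts} of a function
$f(s)$ are the functions $f(s+v)$, $v\in\Z^n$, and $f$ is \emph{periodic} if
it equals all of them. An \emph{integer form} is a function
$\ell(s)=v\cdot s$ with $0\ne v\in\Z^n$. An \emph{exponential polynomial} is
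a finite sum $\sum p_\eta(s)e^{\eta\cdot s}$, with $p_\eta\in\C[s]$ and
$\eta\in\C^n$. The abbreviation $t^v=e^{2\pi i\,v\cdot s}$ will be used.

\begin{definition}
An irreducible algebraic variety $\cV\subset\C^n$ is \emph{free} if no integer
form is constant on it. It is \emph{spanning} if no nonzero complex linear
form is constant on it.
\end{definition}

Every irreducible variety is free in its \emph{hull}, the affine subspace
defined by those integer forms that are constant on it. The hull is given
coordinates by a map $s\mapsto c+Js$, with $J$ an injective integer matrix.
A variety defined over~$\Q$ is spanning in its hull, because its affine span
is also defined over~$\Q$.

\begin{definition}
Let $U$ be a smooth affine complex variety of pure dimension~$k$, let
$x=(x_1,\dots,x_n)$ be invertible regular functions on~$U$, and let
$(E,\nabla)$ be an algebraic vector bundle on~$U$ with a regular singular flat
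connection. Let $\widetilde U\to U$ be the $\Z^n$-covering on which
$\xi=\log x$ is single-valued. An \emph{Euler integral} is a function
\begin{equation}
\label{eq:euler}
f(s)=\int_\gamma e^{s\cdot\xi}\,\omega,
\end{equation}
where $\omega$ is an algebraic $E$-valued $k$-form, and $\gamma$ is a compact
$k$-cycle on~$\widetilde U$ with coefficients in the flat sections
of~$E^\vee$. The $\C[s]$-module spanned by all Euler integrals is denoted
by~$\cA_n$. A \emph{hypergeometric expression} is an element of the
ring~$\cH_n$ generated by $\cA_n$ and the functions
$\Gamma(\ell(s)+c)^{\pm1}$, with $\ell$ an integer form and $c\in\C$.
\end{definition}

At any fixed argument, ${}_{r+1}F_r$ is a hypergeometric expression, and so are
its restrictions to hulls (see Section~\ref{sec:sums}). The poles of a
hypergeometric expression lie on hyperplanes $\ell=\text{const}$, so it can
be restricted to any free variety. To ``vanish on'' a variety will always
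mean to vanish identically on it. The lifting theorem is the following.

\begin{theorem}
\label{thm:main}
Let $\cV\subset\C^n$ be free, and let $f\in\cH_n$. Then $f$ vanishes on~$\cV$
if and only if it satisfies on all of\/~$\C^n$ a contiguous relation
\begin{equation}
\label{eq:main}
p(s)\,f(s)=\sum_{v\in\Z^n}p_v(s)\,f(s+v)
\end{equation}
with finitely many terms, in which $p$ and the~$p_v$ are exponential
polynomials, every $p_v$ vanishes on~$\cV$, and $p$ does not. If\/ $\cV$ is
spanning, then $p$ and the~$p_v$ can be taken to be polynomials.
\end{theorem}

\begin{remark}
Since $\cH_n$ is a ring, the theorem covers transformations and product
formulas as well as summations. Exponentials cannot always be avoided:
$2^{s_1}-3^{s_2}$ vanishes on a free line.
\end{remark}

Now fix $z\in\C\setminus(1,\infty)$, $z\ne0$, and let
\begin{displaymath}
F(\alpha;\beta)={}_{r+1}F_r\biggl(
\begin{array}{c}\alpha_1,\,\ldots,\,\alpha_{r+1}\\ \beta_1,\,\ldots,\,\beta_r\end{array}
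\biggm|z\biggr),
\end{displaymath}
continued meromorphically to $\C^{r+1}\times\C^r$. A \emph{closed form} is a
product of a rational function of the parameters, the exponential of a linear
function, and factors $\Gamma(\ell+c)^{\pm1}$ in which each linear
form~$\ell$ has rational coefficients. Maier's gamma quotients are of this
type.

\begin{theorem}
\label{thm:sum}
Let $\cV\subset\C^{r+1}\times\C^r$ be an irreducible variety not contained in
the polar set of~$F$, let $\cL$ be its hull, and let $G$ be a closed form whose
factors are generically finite and nonzero on~$\cV$. Then $F=G$ on~$\cV$ if
and only if there is a summation formula
\begin{equation}
\label{eq:sum}
c_0F+c_1F_1+\dots+c_NF_N=G,
\end{equation}
valid on all of~$\cL$, with $c_0=1$ and $c_1=\dots=c_N=0$ on~$\cV$. Here the
$F_j$ are shifts of~$F$ by integer vectors parallel to~$\cL$, and the $c_j$
are quotients of exponential polynomials, with denominators that do not
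vanish on~$\cV$. If\/ $\cV$ spans~$\cL$, for instance if it is defined
over\/~$\Q$, the $c_j$ can be taken to be rational functions.
\end{theorem}

\begin{theorem}
\label{thm:none}
Let $r\ge1$, with $r\ge2$ if $z=1$. If $F=G$ on~$\cV$, as in
Theorem~\ref{thm:sum}, then some integer form in the parameters is constant
on~$\cV$.
\end{theorem}

\begin{remark}
So no summation formula has only nonlinear constraints. The case $r=2$,
$z=1$, $\cV=\C^5$ is the theorem of Wimp and Zeilberger. The linearly
constrained formulas~\eqref{eq:sum} are not classified here, and no bound on
the shifts is asserted.
\end{remark}

The last consequence is of Ax--Lindemann type.

\begin{theorem}
\label{thm:ax}
Let $\cV\subset\C^n$ be spanning, and let $f_1,\dots,f_N\in\cH_n$. The set of
all shifts of the~$f_i$ has the same transcendence degree over\/~$\C(s)$ as
the set of their restrictions to~$\cV$ has over\/~$\C(\cV)$.
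\end{theorem}

The plan of the proof of Theorem~\ref{thm:main} is as follows. It is enough to
treat a curve. A branch of the curve goes to infinity in some
direction~$\lambda$. A relation on the branch is shown to persist on every
sheet of a Borel transform taken in that direction. This reduces it to
relations among exponentials and hypergeometric expressions in fewer
variables, namely the integer forms that vanish at~$\lambda$. Induction
on~$n$ completes the proof.

\section{Period matrices}
\label{sec:periods}

The elements of $\cA_n$ are entire functions of exponential type. They form a
ring, by Fubini's theorem, and they include the exponential polynomials (take
$U$ to be a point). Partial derivatives of Euler integrals are Euler
integrals, and so are their restrictions $f(c+Js)$. Indeed, factors $\xi_j$
and~$e^{c\cdot\xi}$ can be absorbed into the local system. By taking disjoint
unions, and products with $\C^\times$ to equalize dimensions, any finite
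number of Euler integrals can be written with the same $U,x,E,\gamma$.

Two classical facts will be used repeatedly.
\begin{enumerate}
\item[(A)] If $g_j$ are regular functions on an irreducible affine variety, no
two differing by a constant, then the $e^{g_j}$ are linearly independent over
its function field (Borel). So no nonzero Laurent polynomial in~$t$ vanishes
on a free variety.
\item[(B)] A quotient of entire functions of exponential type is of exponential
type if it is entire, and is a rational function of~$t$ if it is periodic.
\end{enumerate}
For the second half of~(B), note that in one variable such a quotient has
$O(R)$ zeros and poles in a disk of radius~$R$, hence finitely many in a
period strip. Hadamard's theorem then applies. In several variables, a
meromorphic function that is rational in each variable separately is
rational.

Fix $U,x,E$. Let $H$ be the $\C[s]$-module of $E$-valued algebraic $k$-forms
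with coefficients in~$\C[s]$, modulo the image of $\nabla+s\cdot d\xi$. The
integral~\eqref{eq:euler} depends only on the class of $\omega$ in~$H$, and its
shift by~$v$ is the integral of~$x^v\omega$. Let $\Lambda$ be the Noetherian
ring obtained from $\C[s]$ by inverting all functions $\ell+c$.

Given $0\ne\lambda\in\C^n$, a change of coordinates in $GL_n(\Z)$ puts it in
the form $(\lambda',0)$, where the entries of $\lambda'\in\C^m$ are linearly
independent over~$\Q$. Such coordinates $s=(a,b)\in\C^m\times\C^{n-m}$ will
be called \emph{adapted} to~$\lambda$. Let $\tau(s)$ be a linear form with
$\tau(\lambda)=1$, and let $\cO_\lambda\subset\C(s)$ be the local ring
of~$\mathbb{P}^n$ at the point at infinity in the direction~$\lambda$.

\begin{theorem}
\label{thm:finite}
\
\begin{enumerate}
\item The $\Lambda$-module $\Lambda\otimes H$ is finitely generated. The shifts
of any $f\in\cH_n$ span a finitely generated $\Lambda$-module.
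\item In adapted coordinates, the shifts of any $f\in\cA_n$ by $\Z^m\times0$
span a finitely generated $\cO_\lambda$-module.
\end{enumerate}
\end{theorem}

\begin{remark}
Part~(i) and Theorem~\ref{thm:matrix} are essentially known; cf.~\cite{LS}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Choose a smooth projective $X\supset U$ for which $D=X\setminus U$ is a simple
normal crossing divisor, with components~$D_i$. Extend $E$ to~$X$ so that
$\nabla$ has logarithmic poles~\cite{Deligne}. Let $o_i\in\Z^n$ be the vector
of orders of $x$ along~$D_i$, and let $R_i$ be the residue of~$\nabla$; its
eigenvalues are constant. For a divisor $B=\sum B_iD_i$, let $K(B)$ be the
complex $\Omega_X^\bullet(\log D)\otimes E(B)\otimes\C[s]$, with differential
$\nabla+s\cdot d\xi$. Its $k$th hypercohomology is finitely generated
over~$\C[s]$, and $H$ is the direct limit of these modules.

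On $K(B)/K(B-D_i)$, contraction with the normal Euler vector field is a
homotopy between zero and $o_i\cdot s+R_i-B_i$. So this quotient is acyclic
once the eigenvalues of that operator are inverted. If $o_i\ne0$ they are
units of~$\Lambda$, and if $o_i=0$ they are nonzero constants for
large~$B_i$. The direct system therefore stabilizes over~$\Lambda$. This
proves~(i) for Euler integrals. The property in~(i) also holds for
polynomials and gamma factors, and is preserved by sums and products.

For~(ii), use the same complexes over~$\cO_\lambda$, with differential
$\tau^{-1}(\nabla+s\cdot d\xi)$. The eigenvalues are now units whenever
$\lambda\cdot o_i\ne0$, so such $B_i$ can be changed freely. If
$v\in\Z^m\times0$, then $x^v$ has zeros and poles only along~$D_i$ of this
kind. Hence the classes of all the forms $x^v\omega$ lie in one finitely
generated $\cO_\lambda$-submodule of $\C(s)\otimes H$. Polynomial
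coefficients cause no difficulty, since
$p(s+v)\in\tau^{\deg p}\cO_\lambda$.
\end{proof}

Let the forms $\omega_1,\dots,\omega_d$ give a basis of $\C(s)\otimes H$. The
column~$y(s)$ of their integrals over a cycle will be called a \emph{period
vector}. All period vectors satisfy one system
\begin{equation}
\label{eq:system}
y(s+v)=A_v(s)\,y(s),\qquad A_v\in GL_d(\C(s)),\quad v\in\Z^n.
\end{equation}

\begin{theorem}
\label{thm:matrix}
There are a square matrix~$Y$ of period vectors, a nonzero
polynomial~$\Delta(s)$, and a nonzero Laurent polynomial~$q(t)$, such that
$\Delta\,q\,Y^{-1}$ is entire and of exponential type.
\end{theorem}

\begin{proof}
Suppose that no eigenvalue of any $o_i\cdot s+R_i$ with $o_i\neq0$ is an
integer. This excludes a hypersurface in~$t$. By the preceding proof, $H$
agrees locally at such points with one finitely generated module. So off a
further algebraic hypersurface $\Delta=0$, the $\omega_i$ form a basis of the
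fiber of~$H$. That fiber is the top de Rham cohomology of $E\otimes x^s$,
which by the comparison theorem \cite[II.6.2]{Deligne} is dual to the
corresponding twisted homology of~$U$. The homology of~$\widetilde U$ is
computed by a finite complex of free $\C[t^{\pm1}]$-modules. So off a
hypersurface in~$t$, it is free and commutes with specialization. A basis of
it gives a matrix~$Y$ that is invertible wherever $\Delta q\ne0$, for a
suitable~$q$.

The components of $\{q=0\}\subset\C^n$ fall into finitely many
$\Z^n$-orbits. Under a unit shift~$v$, the order of $\det Y$ along a component
changes by the order of $\det A_v$, which is zero for all but finitely many
components. So these orders are bounded, and $(\Delta q)^N/\det Y$ is entire
for some~$N$. Now apply~(B), and replace $\Delta,q$ by their $N$th powers.
\end{proof}

\begin{theorem}
\label{thm:translate}
If $\cV$ is free and $0\ne f\in\cA_n$, there is a $v\in\Z^n$ such that $f$
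does not vanish on $\cV+v$.
\end{theorem}

\begin{proof}
Write $f=c\,y$, with $c$ a rational row. The shifts of~$f$ correspond to the
rows $c(s+v)A_v(s)$. Let $B$ be a matrix formed from a maximal independent set
of these rows. The subspace $K=\ker BY$ and the vector $g=Y^{-1}y$ are
periodic, hence rational in~$t$ by~(B), and $g\notin K$. By~(A) there is an
$s_0\in\cV$ at which $q\ne0$, both $K$ and~$g$ are regular, and $g\notin K$.
Choose $v$ so that at $s_0+v$, $\Delta$ is nonzero and $B$ is regular and of
full rank. At that point $BY$ has kernel $K(s_0)$, so $By\ne0$. The entries
of~$By$ are shifts of~$f$.
\end{proof}

\begin{definition}
Given a free variety~$\cV$, a statement holds \emph{for almost all~$v$} if
there is a nonzero $\delta\in\cA_n$ such that it holds whenever $\delta$ does
not vanish on $\cV+v$.
\end{definition}

By Theorem~\ref{thm:translate}, finitely many such statements hold
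simultaneously for at least one~$v$.

In adapted coordinates, let $\cF$ be the field generated by the exponential
polynomials in~$s$ and the elements of~$\cA_{n-m}$, the latter regarded as
functions of~$b$. The next result is what allows the number of variables to be
reduced.

\begin{theorem}
\label{thm:constants}
If $c\in\Frac\cA_n$ is constant along the lines parallel to~$\lambda$, then
$c\in\cF$.
\end{theorem}

\begin{proof}
Write $c=f/g$ with $f,g\in\cA_n$, and let $\sigma_j$ be the unit shift
in~$a_j$. By Theorem~\ref{thm:finite}(ii), $f$ and~$g$ are both annihilated by
a monic polynomial in~$\sigma_j$ over~$\cO_\lambda$. Its coefficients,
evaluated at $s+u\lambda$, have limits as $u\to\infty$ that do not depend
on~$s$. Let $\chi_j$ be the limiting polynomial. The functions on~$\Z^m$
annihilated by all $\chi_j(\sigma_j)$ form a finite-dimensional space~$W$.
It has a basis consisting of the restrictions of exponential
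polynomials~$e_k(a)$, whose span is invariant under all translations.

Choose a finite $S\subset\Z^m$ such that the shifts of $g$ by~$S$ generate the
module of Theorem~\ref{thm:finite}(ii). Fix $s$ with $g(s+v)\ne0$ for all
$v\in\Z^m$, and let $\mu(u)=\max_{v\in S}|g(s+v+u\lambda)|$. Along some
sequence $u\to\infty$, the quotients $g(s+v+u\lambda)/\mu(u)$ converge for
$v\in S$, hence for all $v\in\Z^m$. The limit $g^0(v)$ is a nonzero element
of~$W$. The quotients $f(s+v+u\lambda)/\mu(u)$ converge to $c(s+v)g^0(v)$,
which therefore also lies in~$W$. So the functions $v\mapsto e_k(a+v)$ and
$v\mapsto c(s+v)e_k(a+v)$ are linearly dependent.

This holds for a dense set of~$s$. The matrix with these columns, and with rows
indexed by~$v$, therefore has a nonzero kernel over $\Frac\cA_n$. The kernel is
stable under the~$\sigma_j$, so its reduced echelon basis is fixed by them.
This gives a nontrivial relation
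\begin{displaymath}
\sum\pi_ke_k+c\sum\pi_k'e_k=0,
\end{displaymath}
with $\pi_k,\pi_k'\in\Frac\cA_n$ periodic in~$a$. The second sum is nonzero,
since the $e_k$ are independent on each coset of~$\Z^m$.

It remains to show that any $\pi=f_1/g_1\in\Frac\cA_n$ that is periodic in~$a$
lies in~$\cF$. By~(B), for general~$b$ there are polynomials $P,Q$ in the
$e^{2\pi ia_j}$, not both zero, with $Qf_1=Pg_1$. By Baire's theorem their
degrees are bounded for a non-meager set of~$b$. Giving $a$ numerical values
turns $Qf_1=Pg_1$ into a system of linear equations over~$\cA_{n-m}$ for the
coefficients of $P$ and~$Q$. Its maximal minors vanish identically, so it has
a nonzero solution over~$\cA_{n-m}$.
\end{proof}

\section{Borel transforms}
\label{sec:borel}

Fix $\lambda$ and a period vector~$y$, with cycle~$\gamma$ and column of
forms~$\omega$. Let $\Phi=\lambda\cdot\xi$. For $\eps\in\C^n$, and for $\zeta$
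outside a disk $|\zeta|\le R$ containing $\Phi(\gamma)$ in its interior, let
\begin{equation}
\label{eq:borel}
\hat y(\zeta,\eps)=\frac1{2\pi i}\int_\gamma
\frac{e^{\eps\cdot\xi}\,\omega}{\zeta-\Phi},
\qquad\text{so that}\qquad
y(\eps+\tau\lambda)=\oint e^{\tau\zeta}\,\hat y(\zeta,\eps)\,d\zeta.
\end{equation}
The singularities of~$\hat y$ will lie in a finitely generated additive group
$\Sigma\subset\C$ containing $2\pi i\,\lambda\cdot\Z^n$. Let $\|\nu\|$ denote
word length in~$\Sigma$, and $\Sigma(u)$ the finite set $\{\|\nu\|\le u\}$.
Let $M=2+\operatorname{rank}\Sigma$. Since $\sum_{\nu\neq0}\|\nu\|^{-M}$
converges, almost every unit complex number~$\theta$ satisfies
\begin{equation}
\label{eq:dioph}
|\im(\nu/\theta)|\ge c\,|\nu|\,\|\nu\|^{-M},\qquad \re(\nu/\theta)\ne0
\qquad(0\ne\nu\in\Sigma)
\end{equation}
for some $c>0$. Once $\Sigma$ is given, fix a set~$\Theta$ of three such
directions, nearly equally spaced. Paths will be piecewise smooth and
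parametrized by arc length~$u$. They will start at a fixed point~$\zeta_0$ of
a circle $|\zeta|=R'>R$ that misses~$\Sigma$.

\begin{theorem}
\label{thm:continuation}
The group~$\Sigma$ and a constant~$C_0$ can be chosen so that the following
hold.
\begin{enumerate}
\item The function $\hat y$ continues along any path of length~$u$ that avoids
$\Sigma(C_0+C_0u)$. The continuation is entire in~$\eps$, and is
$O(e^{C|\eps|})$ locally uniformly in~$\zeta$.
\item Suppose that a path avoids~$\Sigma$, that it satisfies
\begin{equation}
\label{eq:good}
\dist\bigl(\zeta(u),\Sigma(C_0+C_0u)\bigr)\ge c\,(1+u)^{-M},
\end{equation}
and that after an initial piece it consists of one or two straight pieces with
directions in~$\Theta$. Then
$|\hat y(\zeta(u),\eps)|\le\exp\bigl[(1+|\eps|)(C_1u+C_2)\bigr]$. Here $C_1$
is independent of the path, and $C_2$ depends only on $c$ and the initial
piece. Each $\zeta$-derivative of~$\hat y$ satisfies a bound of the same form.
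\item Suppose that a finite path ends with a segment at $\nu_0\in\Sigma$, and
otherwise avoids~$\Sigma$. Then $\hat y$ continues to the universal covering
of a punctured disk about~$\nu_0$. On each sector it is bounded
near~$\nu_0$ by $|\zeta-\nu_0|^{-C(1+|\eps|)}$. For each~$\eps$, it is a
finite sum of terms $(\zeta-\nu_0)^\kappa\log^j(\zeta-\nu_0)$ with
holomorphic coefficients.
\end{enumerate}
\end{theorem}

\begin{proof}
The cycle will be moved by a flow that keeps it off the hypersurface
$\Phi=\zeta$.

\emph{The vector fields.} Let $Z\subset X$ be the zero set of~$d\Phi$, regarded
as a section of $\Omega^1_X(\log D)$. The residues $\lambda\cdot o_i$ vanish
for all $D_i$ that meet~$Z$. So near~$Z$, $d\Phi$ has local holomorphic
primitives, and these are locally constant on~$Z$. Normalizing them to vanish
on~$Z$ yields a primitive~$\Phi_0$ on a neighborhood~$N$ of~$Z$. Away
from~$Z$, the hypersurface $\Phi_0=0$ is smooth and transversal to the strata
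of~$D$. After blowing up over~$Z$, one may therefore assume that $\Phi_0$ is
locally zero or a monomial times a unit, in coordinates in which $D$ is a
union of coordinate hyperplanes. The cycle lifts, because a modification of
complex manifolds is surjective on homology.

Near any point over~$Z$ there is now a logarithmic vector field~$T$ with
$T\Phi=\Phi_0$. Near any other point there is one with $T\Phi=1$. A partition
of unity yields smooth logarithmic vector fields $T_0,T_1$ of type $(1,0)$
on~$X$, and a function $0\le h\le1$, with
\begin{displaymath}
T_0\Phi=h\,\Phi_0,\qquad T_1\Phi=1-h.
\end{displaymath}
Both $T_0$ and~$h$ are supported in a compact set $K\subset N$.

On the part of $\widetilde U$ over~$N$, the function $\nu=\Phi-\Phi_0$ is
locally constant. Cover $K$ by finitely many coordinate polydisks in which
each $x_j$ is a monomial times a unit. One sees that over~$K$,
\begin{equation}
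\label{eq:label}
\nu=\nu'+2\pi i\,\lambda\cdot v,\qquad v\in\Z^n,\quad 2\pi v=\im\xi+O(1),
\end{equation}
with $\nu'$ taken from a finite set. Let $\Sigma$ be generated by this set and
the $2\pi i\lambda_j$.

\emph{The flow.} Given a path, move each point of~$\gamma$ with velocity
\begin{displaymath}
\zeta'(u)\Bigl(T_1+\frac{T_0}{\zeta(u)-\nu}\Bigr),
\qquad\text{so that}\qquad
\frac d{du}(\zeta-\Phi)=\frac{\zeta'h}{\zeta-\nu}\,(\zeta-\Phi).
\end{displaymath}
Thus $\zeta-\Phi$ never vanishes on the moving cycle. Distances on
$\widetilde U$ will be measured in the complete metric induced by a Hermitian
metric on the logarithmic tangent bundle of~$X$. In this metric $d\xi$ is
bounded, and so is the speed of a trajectory while it is not over~$K$.

Between two visits to~$K$ with different values of~$\nu$, a trajectory must
leave~$N$. This takes a time bounded below. By~\eqref{eq:label}, an excursion
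of duration~$g$ changes $\nu$ by an element of word length $O(1+g)$. Hence at
times $u,u'$ when the trajectory is over~$K$,
\begin{equation}
\label{eq:speed}
\|\nu(u)-\nu(u')\|\le C_0|u-u'|,\qquad \|\nu(u)\|\le C_0+C_0u.
\end{equation}
For a path as in~(i), $\zeta-\nu$ is therefore bounded away from zero. The
trajectories exist to the end of the path, and integration over the moving
cycle continues~$\hat y$.

\emph{The estimates.} For a trajectory, let
\begin{displaymath}
J=\int_0^u\Bigl(1+\frac{\mathbf 1_K}{|\zeta-\nu|}\Bigr)du'.
\end{displaymath}
The fields $T_0,T_1$ and their first derivatives are bounded in logarithmic
frames. So the distance traveled, the logarithm of the norm of the
differential of the flow, and the change in $\log|\zeta-\Phi|$ are all
$O(J)$. The same holds for the logarithmic growth of the flat sections and
of~$\omega$, since $\nabla$ is logarithmic and $\omega$ has poles of finite
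order. Therefore
\begin{equation}
\label{eq:J}
|\hat y|\le\exp\bigl[C(1+|\eps|)(1+\sup J)\bigr],
\end{equation}
the supremum being over all trajectories. The same argument applies with any
power of $\zeta-\Phi$ in the denominator. This completes~(i).

For~(ii), divide a straight piece into intervals~$I_j$ of length~$1$ (the last
may be shorter). Let $\eta_j$ be the smaller of $1$ and the least value of
$|\zeta-\nu|$ at the times in~$I_j$ when the trajectory is over~$K$. Only
boundedly many values of~$\nu$ occur during~$I_j$, so $I_j$ contributes
$O(1+\log\eta_j^{-1})$ to~$J$. Suppose that $|j-j'|\ge4$ and
$\eta_j,\eta_{j'}<1$. The difference of the two corresponding values of~$\nu$
has modulus at least~$1$, and lies within $\eta_j+\eta_{j'}$ of the
line~$\R\theta$. By \eqref{eq:dioph} and~\eqref{eq:speed},
\begin{displaymath}
\eta_j+\eta_{j'}\ge c'\,|j-j'|^{-M}.
\end{displaymath}
So up to time~$u$, the number of~$j$ with $\eta_j<e^{-l}$ is
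$O(1+ue^{-l/M})$. By~\eqref{eq:good}, it is zero once
$l>M\log(1+u)-\log c$. Summing over $l\ge0$ shows that $J$ is at most a fixed
multiple of~$u$, plus a constant depending on $c$ and the initial piece. This
proves~(ii).

In~(iii), $J=O(1+\log|\zeta-\nu_0|^{-1})$ near~$\nu_0$ on each sector, so
\eqref{eq:J} gives the stated bound. Remove from~$X$ those $D_i$ with
$\lambda\cdot o_i\ne0$, and let $\widehat X$ be the smallest covering of the
remainder on which $\Phi$ is single-valued. The preimage of~$K$
in~$\widehat X$ is a locally finite disjoint union of compact pieces, one in
each lifted component of~$N$. Outside them, $\Phi$ has no critical point on
any stratum. As $\zeta\to\nu_0$, a trajectory visits boundedly many pieces and
has bounded speed elsewhere. So the images of the cycles stay in a compact
subset of~$\widehat X$.

By Sard's theorem, this subset lies in a compact manifold~$W$ whose boundary
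misses the pieces, and is transversal to the strata and to their
intersections with $\Phi=\nu_0$. There are finitely many critical values
in~$W$. By Ehresmann's theorem, the spaces
$W\setminus(D\cup\{\Phi=\zeta\})$ form a fibration over a small punctured
disk about~$\nu_0$. Their homology, with coefficients in the finite-rank
local system of the integrand, is finite-dimensional. So $\hat y$ continues
indefinitely around~$\nu_0$, and for each~$\eps$ its branches span a
finite-dimensional space. Putting the monodromy in Jordan form and using the
bound gives the stated expansion.
\end{proof}

\begin{definition}
For $\theta\in\Theta$, a \emph{$\theta$-path} is an infinite path that
avoids~$\Sigma$, satisfies~\eqref{eq:good} for some $c>0$, and ends with a ray
in the direction~$\theta$. A \emph{contour integral} is a difference
\begin{displaymath}
I(\tau,\eps)=\Bigl(\int_\Pi-\int_{\Pi'}\Bigr)e^{\tau\zeta}\,
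\hat y(\zeta,\eps)\,d\zeta
\end{displaymath}
of integrals along two $\theta$-paths. It is a \emph{loop integral} at
$\nu\in\Sigma$ if the two paths differ only by one turn around a small circle
about~$\nu$, after which both follow the ray $\nu+\R_+\theta$.
\end{definition}

By~\eqref{eq:dioph}, such a ray is compatible with~\eqref{eq:good}. The vector
$y$ is itself a contour integral: let $\Pi$ be the circle $|\zeta|=R'$
followed by~$\Pi'$. Write $s=\eps+\tau\lambda$ with $\tau=\tau(s)$, and regard
$I$ as a function of~$s$. By Theorem~\ref{thm:continuation}(ii), it is
holomorphic and of exponential type on the convex domain
\begin{displaymath}
\Omega_\theta=\bigl\{\,s:\ \re(\theta\tau)<-(C_1+1)(1+|\eps|)\,\bigr\}.
\end{displaymath}
Let $\Omega_\theta'$ be the set of points whose distance from the complement
of~$\Omega_\theta$ exceeds a sufficiently large constant. A function that is
periodic on~$\Omega_\theta$ extends to the tube $\Omega_\theta'+\R^n$.

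\begin{definition}
A \emph{branch} is a holomorphic map $s=\eps+\tau\lambda$ of a punctured disk,
meromorphic at the center, where $\tau$ has a pole of higher order than any
entry of~$\eps$. A holomorphic function on it is \emph{small} if it is
$O(\exp|\tau|^\sigma)$ for some $\sigma<1$. Fix a ray of the branch on which
$\theta\tau<0$. A function is \emph{negligible} if on this ray it is
$O(e^{-A|\tau|})$ for every~$A$.
\end{definition}

Lines parallel to~$\lambda$ give branches. On any branch
$\eps=O(|\tau|^\sigma)$ for some $\sigma<1$. A nonzero small function cannot
decay exponentially on a ray. For by the Phragm\'en--Lindel\"of principle the
decay would spread to every ray at an angle less than~$\pi$ from it, hence
all around the puncture, giving a zero of infinite order.

\begin{theorem}
\label{thm:wedge}
Contour integrals satisfy the system~\eqref{eq:system}. If $I_1,\dots,I_\rho$
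are contour integrals with $I_1\wedge\dots\wedge I_\rho\ne0$, there is a
nonzero Laurent polynomial~$q_0(t)$ such that this wedge is not negligible on
any branch on which $\Delta q_0$ does not vanish.
\end{theorem}

\begin{proof}
Write $A_v=B/p$, with $B$ and~$p$ polynomial. By~\eqref{eq:borel}, the
system~\eqref{eq:system} gives
\begin{displaymath}
p(\eps-\lambda\partial_\zeta)\,\hat y(\zeta,\eps+v)
=B(\eps-\lambda\partial_\zeta)\,\hat y(\zeta,\eps).
\end{displaymath}
This persists under continuation. Integration by parts gives
$I(\tau,\eps+v)=A_v(\eps+\tau\lambda)I(\tau,\eps)$ when $-\re(\theta\tau)$ is
large. Also $I(\tau,\eps+c\lambda)=I(\tau+c,\eps)$ there, because
$\hat y(\zeta,\eps+c\lambda)-e^{c\zeta}\hat y(\zeta,\eps)$ is entire and of
exponential type in~$\zeta$. The first assertion follows by analytic
continuation.

The vectors $qY^{-1}I_j$ are therefore periodic. By Theorem~\ref{thm:matrix},
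they become holomorphic and of exponential type on multiplication
by~$\Delta$. For every~$s$ there is a $v\in\{0,\dots,\deg\Delta\}^n$ for which
$|\Delta(s+v)|$ exceeds a fixed positive constant. So by periodicity, they are
holomorphic and of exponential type on a fixed neighborhood
of~$\Omega_\theta'$. Let $g=\sum c_vt^v$ be the Fourier expansion of a nonzero
$\rho\times\rho$ minor of these vectors. Then $|c_vt^v|\le e^{C|s|}$
on~$\Omega_\theta'$. It is enough to show that $g$ is not negligible.

Let $d(v)=\re(2\pi i\,\lambda\cdot v/\theta)$. For a small fixed $\kappa>0$ and
all $u\ge u_0$, the point $s=-u\lambda/\theta-i\kappa uv/|v|$ lies
in~$\Omega_\theta'$. Hence
\begin{displaymath}
|c_v|\le\exp\bigl[u\bigl(d(v)-2\pi\kappa|v|+C'\bigr)\bigr],\qquad u\ge u_0.
\end{displaymath}
So $c_v=0$ unless $d(v)\ge2\pi\kappa|v|-C'$, and
$|c_v|\le e^{u_0(d(v)+C')}$. It follows that $d$ attains a minimum~$d_0$ on
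the support of~$(c_v)$, at finitely many~$v$. Let $q_0$ be the sum of the
corresponding terms. On the ray, $|t^v|\le\exp(-|\tau|d(v)+2\pi|\eps||v|)$
and $\eps=o(\tau)$. So the other terms sum to $O(e^{-d_1|\tau|})$ for some
$d_1>d_0$.

By~\eqref{eq:dioph}, all terms of~$q_0$ have the same value of
$\lambda\cdot v$. Thus on the branch, $q_0$ is $e^{2\pi i\tau\lambda\cdot v}$
times a nonzero small function. It is therefore not $O(e^{-d_1|\tau|})$ on the
ray.
\end{proof}

Let $\mathcal K$ be the field of meromorphic functions on~$\C^n$ that are
constant along the lines parallel to~$\lambda$.

\begin{theorem}
\label{thm:span}
There is a vector space~$\cS$ of columns, over the field of meromorphic
functions on\/~$\C^n$, that contains~$y$ and is defined
over~$\mathcal K(\tau)$. On each~$\Omega_\theta$ it has a basis of loop
integrals.
\end{theorem}

\begin{proof}
Let $\cS_\theta$ be the span of all contour integrals in the
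direction~$\theta$, over the meromorphic functions on~$\Omega_\theta$. It
contains~$y$.

\emph{Gluing.} Let $\theta'\ne\theta$. Follow a $\theta'$-path until a large
time~$u_1$, and then turn in the direction~$\theta$. Outside a set of~$u_1$ of
finite measure, the new ray is at distance at least $(1+\|\nu\|)^{-M}$ from
every $\nu\in\Sigma$. The broken paths are then $\theta$-paths, and
satisfy~\eqref{eq:good} uniformly in~$u_1$. By
Theorem~\ref{thm:continuation}(ii), as $u_1\to\infty$ their integrals converge
on $\Omega_\theta\cap\Omega_{\theta'}$ to the integral along the original
path. So $\cS_{\theta'}\subset\cS_\theta$ there, and by symmetry the two are
equal.

By Theorem~\ref{thm:wedge}, the ratios of the Pl\"ucker coordinates of
$Y^{-1}\cS_\theta$ are periodic. They extend to the three convex tubes
$\Omega_\theta'+\R^n$, and agree on the overlaps. The union of these tubes is
connected, and its convex hull is~$\C^n$. The envelope of holomorphy of a
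connected tube is its convex hull \cite[Theorem~2.5.10]{Hormander}, and a
meromorphic function on a domain in~$\C^n$ extends to the envelope of
holomorphy~\cite{KajiwaraSakai}. So the $\cS_\theta$ are restrictions of a
single meromorphic space~$\cS$ on~$\C^n$.

\emph{Reduction to loops.} Let $I$ be a contour integral and let $A>0$. Call
$\re(\zeta/\theta)$ the depth of~$\zeta$. Cut off both paths at a depth greater
than $A+1$. Perturb what remains to be polygonal, with no side parallel
to~$\theta$, and slide its points in the direction~$\theta$ until their depth
exceeds~$A$. The continuations involved are along paths of bounded length.
By Theorem~\ref{thm:continuation}(i), only finitely many points of~$\Sigma$ can
obstruct the motion. By~\eqref{eq:dioph}, no two of them lie on one line of
direction~$\theta$. Each time the contour is caught on such a point, a loop
is formed. So Cauchy's theorem expresses $I$ as a finite sum of loop
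integrals, plus a remainder that for each~$\eps$ is $O(e^{-A|\tau|})$ on the
ray $\theta\tau<0$.

Apply this to a basis $I_1,\dots,I_\rho$ of~$\cS_\theta$. On a general line
parallel to~$\lambda$ its wedge is not negligible, by
Theorem~\ref{thm:wedge}. Taking $A$ large shows that some wedge of $\rho$ loop
integrals is nonzero. These loop integrals form a basis.

\emph{Rationality.} Fix a general~$\eps$. By
Theorem~\ref{thm:continuation}(iii), the germ of~$\hat y$ at the center~$\nu$
of a loop is a sum of components, each having exponents~$\kappa$ in a single
class modulo~$\Z$. Each component is a linear combination of branches
of~$\hat y$ around~$\nu$. So its loop integral lies in~$\cS$ along the line.
Hence on this line, $\cS$ has a basis of such integrals.

Integrate one of them by parts until the integrand is bounded at~$\nu$, and
shrink the circle. It takes the form
\begin{displaymath}
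e^{\nu\tau}\tau^N\int_0^\infty e^{\theta\tau u}g(u)\,du.
\end{displaymath}
Here $g$ is analytic on $(0,\infty)$ and of exponential growth. At~$0$ it is
bounded, and has a convergent expansion in terms $u^\kappa\log^ju$, with $j$
bounded and $\kappa$ in one class modulo~$\Z$. These properties are preserved
by convolution, as one sees from
$(g_1*g_2)(u)=u\int_0^1g_1(uv)g_2(u-uv)\,dv$. So every Pl\"ucker coordinate of
the basis has the same form, with a common exponential factor. If such a
coordinate is nonzero, then by analyticity the expansion of its~$g$ is
nonzero. By Watson's lemma it is then asymptotic to the exponential factor
times $c\,\tau^\kappa\log^j\tau$, with $c\neq0$, in closed subsectors of
$\re(\theta\tau)<0$.

Three such subsectors cover all directions. So each ratio~$\varphi$ of
Pl\"ucker coordinates of~$\cS$ is meromorphic on the line and of polynomial
growth, hence rational in~$\tau$. Its degree is bounded by some~$N$ for a
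non-meager set of~$\eps$. The Wronskian in~$\tau$ of the functions
$\tau^j,\tau^j\varphi$, $0\le j\le N$, then vanishes identically. So
$\varphi\in\mathcal K(\tau)$.
\end{proof}

The next result carries a relation on a curve to every sheet of the Borel
transform.

\begin{theorem}
\label{thm:propagation}
Let $w$ be a row of small functions on a branch. If $wy=0$ on the branch, then
for every loop integral~$I$, $wI=0$ on the ray $\theta\tau<0$ when $|\tau|$ is
large.
\end{theorem}

\begin{proof}
Let $g(\zeta,\tau)=w\,\hat y(\zeta,\eps)$, where $\tau$ stands for a point of
the branch. It is small, locally uniformly in~$\zeta$. For $|\zeta|>R$ define
\begin{displaymath}
Q(\zeta,\tau)=\int_\infty^\zeta e^{\tau(\zeta'-\zeta)}g(\zeta',\tau)\,d\zeta',
\end{displaymath}
along a path outside the disk that comes from the direction in which
$\tau\zeta'\to-\infty$. Since $wy=0$, \eqref{eq:borel} shows that the path is
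immaterial. So $Q$ is single-valued and holomorphic on the whole branch. The
path can be chosen so that $\re\tau(\zeta'-\zeta)\le0$ along it. Hence
$Q(\zeta,\cdot)$ is of minimal type, i.e., it is $O(e^{\delta|\tau|})$ for
every $\delta>0$.

The equation $(\partial_\zeta+\tau)Q=g$ continues $Q$ wherever $g$ can be
continued, and minimal type is preserved. To see this, suppose it holds for
$\zeta_1$ in an open subset of a disk on which $g$ is holomorphic. For any
$\zeta$ in the disk,
\begin{displaymath}
Q(\zeta,\tau)=e^{\tau(\zeta_1-\zeta)}Q(\zeta_1,\tau)
+\int_{\zeta_1}^\zeta e^{\tau(\zeta'-\zeta)}g(\zeta',\tau)\,d\zeta'.
\end{displaymath}
So $Q(\zeta,\cdot)$ is of exponential type, and is of minimal type where
$\re\tau(\zeta_1-\zeta)\le0$. Use two points~$\zeta_1$ not collinear
with~$\zeta$. The directions not covered by either form sectors of opening
less than~$\pi$, to which the Phragm\'en--Lindel\"of principle applies.

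The integral of $e^{\tau\zeta}g$ along a path up to time~$u$ is
$e^{\tau\zeta(u)}Q(\zeta(u),\tau)-e^{\tau\zeta_0}Q(\zeta_0,\tau)$. The second
term cancels in~$wI$. On the ray, the first term is $O(e^{-(u-C)|\tau|})$,
with $C$ independent of~$u$. So is the integral beyond time~$u$, by
Theorem~\ref{thm:continuation}(ii). Hence $wI$ is negligible.

Let $\nu$ be the center of the loop, and shrink its circle to radius
$1/|\tau|$. By parts (ii) and~(iii) of Theorem~\ref{thm:continuation}, there
is a $\sigma<1$ such that $e^{-\nu\tau}wI$ is defined and
$O(\exp|\tau|^\sigma)$ where $-\re(\theta\tau)\ge|\tau|^\sigma$ and $|\tau|$ is
large. Choose $\sigma<\sigma'<1$ and substitute
$-\theta\tau=\varrho+\varrho^{\sigma'}$. Then
$\psi(\varrho)=\exp(-\varrho^{\sigma'})\,e^{-\nu\tau}wI$ is bounded and
holomorphic in a half-plane $\re\varrho\ge\varrho_0$. It decays faster than
every exponential on the real axis. By the Phragm\'en--Lindel\"of principle,
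applied first in two quadrants and then in the half-plane,
$|e^{A(\varrho-\varrho_0)}\psi|\le\sup|\psi|$ for every~$A$. So $\psi=0$.
\end{proof}

\section{Linear independence on curves}
\label{sec:indep}

Let $\cC$ be a smooth irreducible affine curve, with a morphism
$s\colon\cC\to\C^n$ whose image has free closure. Restriction to $\cC+v$ will
mean composition with $s+v$. If $n\ge1$, choose a point at infinity of~$\cC$ at
which $s$ has a pole. Near it $s$ is a branch, for a suitable~$\lambda$, and so
is each $s+v$. Use coordinates $(a,b)$ adapted to~$\lambda$. Let $\cM$ be the
field of germs at this point generated by the small functions and the
exponentials $e^{c\tau}$, $c\in\C$.

\begin{theorem}
\label{thm:step}
If $f_1,\dots,f_N\in\cA_n$ are linearly independent over~$\cF$, then for almost
all~$v$ their restrictions to $\cC+v$ are linearly independent over~$\cM$.
\end{theorem}

\begin{proof}
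Write the column $(f_i)$ as $By$, with $B$ rational and $y$ a period vector.
Let $\mathcal T\subset\cF^d$ be the common kernel of all rows over~$\cF$ that
annihilate~$y$. The hypothesis says that $B\mathcal T=\cF^N$. Choose
$z_i\in\mathcal T$ so that $Bz_i$ is the $i$th unit vector. For almost all~$v$,
neither $\Delta$ nor the denominators of $B$ and the~$z_i$ vanish on $\cC+v$.
Fix such a~$v$, and suppose that $\sum u_if_i=0$ on $\cC+v$, with $u_i\in\cM$.

After clearing denominators, the row $uB$ is a finite sum
$\sum_ce^{c\tau}w_c$, with the $w_c$ small. Form the longer vectors
\begin{displaymath}
w'=(w_c)_c,\qquad y'=(e^{c\tau}y)_c,\qquad z_i'=(e^{c\tau}z_i)_c.
\end{displaymath}
Then $y'$ is a period vector, for a disjoint union of copies of~$U$ on which
$x$ is multiplied by constants. Theorem~\ref{thm:matrix} holds for it with the
same~$\Delta$. Also $w'y'=0$ and $w'z_i'=u_i$ on the branch. Let $\cS$ be the
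space that Theorem~\ref{thm:span} attaches to~$y'$.

Each $z_i'$ lies in~$\cS$. Indeed, $\cS$ is cut out by rows with entries in
$\mathcal K[\tau]$. Each such row is a $\mathcal K$-linear relation among the
entries of the vectors~$\tau^jy'$. These entries lie in $\Frac\cA_n$, which is
closed under differentiation along~$\lambda$. By the Wronskian criterion, this
field is linearly disjoint from~$\mathcal K$ over its own field of constants.
That field lies in~$\cF$, by Theorem~\ref{thm:constants}. So the row is a
combination of rows over~$\cF$ that annihilate~$y'$, and these
annihilate~$z_i'$ by the definition of~$\mathcal T$.

Let $I_1,\dots,I_\rho$ be a basis of~$\cS$ consisting of loop integrals. By (A)
and Theorem~\ref{thm:wedge}, they are still independent at the general point
of the ray. So at such points $z_i'$ is a combination of them. By
Theorem~\ref{thm:propagation}, $w'I_j=0$ there. Therefore $u_i=0$.
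\end{proof}

Let $\cE_n$ be the field of quotients of exponential polynomials. Let
$\cE_\cC$ be the field generated over $\C(\cC)$ by the functions~$e^g$, with
$g$ regular on~$\cC$.

\begin{theorem}
\label{thm:indep}
If $f_1,\dots,f_N\in\cH_n$ are linearly independent over~$\cE_n$, then for
almost all~$v$ their restrictions to $\cC+v$ are linearly independent
over~$\cE_\cC$.
\end{theorem}

\begin{proof}
The proof is by induction on~$n$, the case $n=0$ being trivial. By
Pochhammer's integral for the beta function and the reflection formula, each
$\Gamma(\ell+c)$ is an element of $\Frac\cA_n$ times a monomial in the
$\Gamma(s_j)^{\pm1}$. So after multiplication by a common nonzero element
of~$\cA_n$, the $f_i$ are linear combinations, with exponential polynomials
as coefficients, of finitely many products
\begin{displaymath}
u_j(s)\,h_k(b)\,\Gamma(a)^\mu,\qquad
\Gamma(a)^\mu=\prod_{l=1}^m\Gamma(a_l)^{\mu_l},\quad\mu\in\Z^m.
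\end{displaymath}
Here the $u_j\in\cA_n$ can be taken independent over~$\cF$, and the
$h_k\in\cH_{n-m}$ independent over~$\cE_{n-m}$. The matrix of coefficients has
rank~$N$, and keeps it on $\cC+v$ for almost all~$v$. So it is enough to show
that the products are independent on $\cC+v$ for almost all~$v$.

Choose $v$ so that Theorem~\ref{thm:step} applies to the~$u_j$, and the
induction hypothesis applies to the~$h_k$ and the map
$b\colon\cC\to\C^{n-m}$. Consider a relation among the products, with
coefficients that are $\C(\cC)$-linear combinations of exponentials~$e^g$.
Divide the~$g$ into classes modulo functions that are $O(\tau)$ on the branch,
and choose one representative from each. Any regular function that is
$O(\tau)$ has the form $c\tau+O(|\tau|^\sigma)$ with $\sigma<1$. So the
relation can be written
\begin{equation}
\label{eq:grouped}
\sum_{g,\mu}e^g\,\Gamma(a)^\mu\sum_{j,k}w_{g\mu jk}\,u_jh_k=0,
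\qquad w_{g\mu jk}\in\cM\cap\cE_\cC,
\end{equation}
with $g$ running over the representatives. Since $b=O(|\tau|^\sigma)$, the
restrictions of the~$h_k$ lie in~$\cM$.

Let $\mathcal N$ be the differential field of quotients of holomorphic germs
of exponential type on the branch. It contains the inner sums
in~\eqref{eq:grouped}. It also contains the logarithmic derivatives of the
factors $e^g\Gamma(a)^\mu$, since $\sin(\pi x)\Gamma'(x)/\Gamma(x)$ is entire
and of exponential type. But it contains no ratio of two distinct factors.
For by Jensen's formula, if $0\ne\varphi\in\mathcal N$ then the mean of
$\bigl|\log|\varphi|\bigr|$ over $|\tau|=u$ is $O(u)$. For such a ratio, the
mean is at least of order $u\log u$. This is clear if the classes of~$g$
differ. Otherwise it follows from Stirling's formula, because
$\mu\cdot\lambda'\ne0$ whenever $\mu\ne0$.

It follows that the factors are linearly independent over~$\mathcal N$:
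dividing a shortest relation by one of its terms and differentiating would
give a shorter one. So each inner sum in~\eqref{eq:grouped} is zero. By
Theorem~\ref{thm:step}, $\sum_kw_{g\mu jk}h_k=0$ for all $g,\mu,j$. By the
induction hypothesis, every $w_{g\mu jk}$ is zero.
\end{proof}

If the image of~$\cC$ is spanning, the theorem also holds with $\C(s)$
and~$\C(\cC)$ in place of $\cE_n$ and~$\cE_\cC$. Indeed, after multiplication
by a common exponential polynomial one can write
$f_i=\sum_{k,\eta}p_{ik\eta}(s)e^{\eta\cdot s}g_k$, with the $g_k\in\cH_n$
independent over~$\cE_n$. The polynomial matrix $(p_{ik\eta})$, with rows
indexed by~$i$, has rank~$N$. For almost all~$v$ it has rank~$N$ on $\cC+v$,
and by Theorem~\ref{thm:indep} and~(A), the functions $e^{\eta\cdot s}g_k$ are
independent over $\C(\cC)$ there.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \eqref{eq:main} holds then $f$ vanishes on~$\cV$, because every shift of~$f$
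is finite at the general point of~$\cV$. Conversely, suppose that $f$ vanishes
on~$\cV$. One may assume $n\ge1$ and $f\neq0$.

By Theorem~\ref{thm:finite}(i), finitely many shifts of~$f$ generate all the
others over~$\Lambda$. Choose among them a basis $f_1,\dots,f_N$ of their span
over~$\cE_n$. Then there is a nonzero exponential polynomial~$\delta$ such that
for every $v\in\Z^n$,
\begin{equation}
\label{eq:shifted}
\delta(s)\,m_v(s)\,f(s-v)=\sum_jp_{vj}(s)\,f_j(s).
\end{equation}
Here $m_v$ is a product of functions $\ell+c$, and the $p_{vj}$ are
exponential polynomials.

Choose $s_0\in\cV$ so that each of the countably many functions $p_{vj}(s+v)$
either vanishes on~$\cV$ or is nonzero at~$s_0$. Any finite subset of an
irreducible variety of positive dimension lies on an irreducible curve in it.
So there is an irreducible curve in~$\cV$ through~$s_0$ that is free, and is
spanning if $\cV$ is. Let $\cC$ be its normalization.

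By Theorems \ref{thm:translate} and~\ref{thm:indep}, there is a~$v$ such that
on $\cC+v$, the $f_j$ are independent over~$\cE_\cC$ and $\delta$ does not
vanish. The left side of~\eqref{eq:shifted} vanishes on $\cC+v$. So every
$p_{vj}$ vanishes there, and by the choice of~$s_0$, on $\cV+v$. Replacing $s$
by $s+v$ in~\eqref{eq:shifted} gives~\eqref{eq:main}.

If $\cV$ is spanning, use $\C(s)$ in place of~$\cE_n$, together with the
variant of Theorem~\ref{thm:indep} noted above. Then $\delta$ and the~$p_{vj}$
are polynomials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ax}]
Let $\mathcal B$ be the $\Lambda$-algebra generated by the shifts. It is a
finitely generated domain, by Theorem~\ref{thm:finite}(i), and is stable under
shifts. By Theorem~\ref{thm:main}, after localization at~$\cV$ the kernel of
restriction to~$\cV$ is generated by the ideal of~$\cV$. So the two
transcendence degrees are the dimensions of the fibers of
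$\operatorname{Spec}\mathcal B$ over the generic points of~$\C^n$ and
of~$\cV$. The fiber dimension has its generic value on a nonempty Zariski
open subset of $\operatorname{Spec}\Lambda$, which contains the generic point
of some $\cV+v$. Shifting by~$v$ identifies the fiber there with the fiber
over the generic point of~$\cV$.
\end{proof}

\section{${}_{r+1}F_r$ summations}
\label{sec:sums}

It must first be checked that the restriction of~$F$ to a hull~$\cL$, not
contained in its polar set, is a hypergeometric expression. Euler's
representation is
\begin{displaymath}
F\cdot\prod_{j=1}^r\frac{\Gamma(\alpha_j)\Gamma(\beta_j-\alpha_j)}{\Gamma(\beta_j)}
=\int_{[0,1]^r}(1-zu_1\cdots u_r)^{-\alpha_{r+1}}
\prod_{j=1}^ru_j^{\alpha_j-1}(1-u_j)^{\beta_j-\alpha_j-1}\,du_j.
\end{displaymath}
If $z\ne1$, replace each interval by a Pochhammer loop close to it. This gives
a compact cycle, and multiplies the integral by the factors
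$1-e^{2\pi i\ell}$ with $\ell=\alpha_j$ and $\ell=\beta_j-\alpha_j$. If $z=1$
and $r\ge2$, first blow up the corner $(1,\dots,1)$. The faces of the truncated
cube lie on a normal crossing divisor, and the cube misses the strict
transform of $u_1\cdots u_r=1$. The same regularization
\cite[\S\,3.2]{AK} then applies, with one more factor, in which
$\ell=\sum\beta_j-\sum\alpha_i$. (The case $z=1$, $r=1$ is covered by Gauss's
formula.)

So $AF$ is an Euler integral on $\C^{r+1}\times\C^r$, where $A$ is a product of
factors $\Gamma(\ell)^{\pm1}$ and $1-e^{2\pi i\ell}$. Some of them may be
identically zero or infinite on~$\cL$. To allow for this, evaluate at
$s+\kappa u$, with $s\in\cL$ and $u$ a fixed general vector. Then
$A=\kappa^N(A_0(s)+O(\kappa))$ for some integer~$N$. By the reflection formula,
$A_0$ is a unit in the ring of hypergeometric expressions on~$\cL$. The
coefficient of~$\kappa^N$ in $AF$ is $A_0F|_\cL$, and it is zero or a
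derivative of an Euler integral restricted to~$\cL$. This proves the claim.

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Clearly \eqref{eq:sum} implies that $F=G$ on~$\cV$. For the converse, replace
the matrix~$J$ that parametrizes~$\cL$ by a multiple, so that the arguments of
the gamma factors of~$G$ have integer coefficients in~$s$. Write
$G=R_1G_0/R_2$, where the polynomials $R_1,R_2$ do not vanish on~$\cV$, and
$G_0$ is the product of the other factors. Then $G_0(s+v)/G_0(s)\in\Lambda$.
Theorem~\ref{thm:main}, applied to $R_2F-R_1G_0$, gives
\begin{displaymath}
pR_2F-\sum_vp_v\,R_2(s+v)F(s+v)
=\Bigl[pR_1-\sum_vp_v\,R_1(s+v)\frac{G_0(s+v)}{G_0(s)}\Bigr]G_0.
\end{displaymath}
The bracket equals $pR_1$ on~$\cV$. Dividing by it and multiplying by
$R_1/R_2$ gives~\eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:none}]
Suppose that $\cV$ is free, so that \eqref{eq:sum} holds for all
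$s=(\alpha;\beta)$. Let
\begin{displaymath}
T_k=\frac{z^k\prod_i\Gamma(\alpha_i+k)}{k!\,\prod_j\Gamma(\beta_j+k)},
\qquad S=\sum_{k\ge0}T_k,
\end{displaymath}
all sums being understood by analytic continuation. Let $\sigma$ be the unit
shift in~$\alpha_1$, so that $\sigma^lS=\sum(\alpha_1+k)_lT_k$. The
$\C(s)$-span~$W$ of the $\sigma^lS$ contains $\sum P(k)T_k$ for every
polynomial~$P$. So it contains every shift of~$S$ that raises the~$\alpha_i$
and lowers the~$\beta_j$. After a common shift, \eqref{eq:sum} therefore
expresses $\delta G'$ as an element of a finite sum
$\sum_\eta e^{\eta\cdot s}W$, where $G'$ is a closed form and $\delta$ a
nonzero exponential polynomial. For some $N\ge1$, $\sigma^NG'/G'$ is rational.
Comparing composition factors shows that $W$, as a difference module
for~$\sigma^N$, has a subquotient of dimension~$1$.

This is impossible. By telescoping,
\begin{displaymath}
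\sum_k\Bigl[z\prod_i(\alpha_i+k)-k\prod_j(\beta_j+k-1)\Bigr]T_k=0.
\end{displaymath}
This is a recurrence $\sum_lp_l(s)\sigma^lS=0$ with $\deg p_l\le r+1-l$. Its
order~$d$ is $r+1$ if $z\ne1$, and $r$ if $z=1$; so $d\ge2$. The parts of
degree $r+1-l$ of the~$p_l$ are the coefficients of
\begin{displaymath}
\chi(X)=z\prod_i(\alpha_i+k)-k\prod_j(\beta_j+k),\qquad k=X-\alpha_1.
\end{displaymath}
This polynomial has degree~$d$ in~$X$. It is irreducible over~$\C(s)$, being
linear in~$\alpha_{r+1}$ with coprime coefficients.

The module~$W$ is a quotient of the $d$-dimensional module defined by the
recurrence. In the latter, the elements $\alpha_1^{-l}\sigma^l$, $0\le l<d$,
span a lattice over the valuation ring of rational functions of degree at
most~$0$. The operator $\alpha_1^{-1}\sigma$ preserves the lattice, and acts
linearly on its reduction. The eigenvalues are $X_l/\alpha_1$, where the $X_l$
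are the roots of~$\chi$. A subquotient inherits a lattice, so one of
dimension~$1$ would make some $X_l^N$ rational. By irreducibility, all the
$X_l^N$ would then be equal. But at a general point of the hyperplane
$\alpha_1=\beta_1$, exactly one root of~$\chi$ is zero.
\end{proof}

Slater's formula illustrates both theorems. In the notation of~\cite{Maier},
its variety~$\mathcal U_r$ lies in the hyperplane $\sum\alpha_i=\sum\beta_j$,
in agreement with Theorem~\ref{thm:none}. On that entire hyperplane,
telescoping gives
\begin{displaymath}
\sum_{k\ge0}\Bigl[\prod_i(\alpha_i+k)-k\prod_j(\beta_j+k)\Bigr]
\frac{\prod_i(\alpha_i)_k}{k!\,\prod_j(\beta_j+1)_k}
=\frac{\prod_j\Gamma(\beta_j+1)}{\prod_i\Gamma(\alpha_i)}.
\end{displaymath}
The nonlinear equations of~$\mathcal U_r$ say that the bracket reduces to its
constant term. By Theorem~\ref{thm:sum}, the nonlinear constraints in every
summation formula for ${}_{r+1}F_r$ at fixed argument have the same function:
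they remove terms from a linearly constrained formula.

\end{document}
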